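# The preservativity logic of Heyting arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $\Sigma_1$-preservativity logic of Heyting arithmetic HA. It is the logic of an explicit class of finite structures, and it is decidable. It properly contains the system iPH, so Iemhoff's conjecture is false. We also prove that the box translation faithfully embeds the preservativity logic of the self-completion $\mathsf{HA}^*$ into that of HA. Hence the preservativity and provability logics of $\mathsf{HA}^*$ are decidable.

## 1. Introduction

Modal formulas are built from variables, $\bot$ and $\top$ using $\wedge,\vee,\to$ and a binary connective $\rhd$, the Lewis arrow of [VL]. Put $\Box\varphi:=\top\rhd\varphi$ and $\boxdot\varphi:=\varphi\wedge\Box\varphi$.

For an arithmetical theory $U$, the sentence $A\rhd_U B$ formalizes:

> for every $\Sigma_1$-sentence $S$, if $U\vdash S\to A$ then $U\vdash S\to B$.

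A *$U$-realization* $*$ sends variables to arithmetical sentences, commutes with the propositional connectives, and reads $\rhd$ as $\rhd_U$. The *preservativity logic* $\Lambda(U)$ is the set of $\varphi$ such that $U\vdash\varphi^*$ for all $*$. Its $\Box$-fragment is the provability logic of $U$.

### Previous results

For Peano arithmetic PA, preservativity is dual to interpretability, whose logic was determined by Berarducci [Be] and Shavrukov [Sh].

For HA, Visser introduced preservativity as a tool for studying provability; see [Vi02]. Iemhoff [Ie] studied the system iPH of known principles and conjectured that it equals $\Lambda(\mathsf{HA})$. Litak and Visser [LV] expressed doubts about this. Ardeshir and Mojtahedi [AM18] found the provability logic of HA for $\Sigma_1$-realizations; see also [VZ].

The strongest previous result is due to Mojtahedi [Mo], who axiomatized the $\Box$-fragment of $\Lambda(\mathsf{HA})$ and proved it decidable. He records Iemhoff's conjecture as open. Visser and Litak [VL, §6.1] record $\Lambda(\mathsf{HA})$ as unknown.

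Visser's theory $\mathsf{HA}^*$ [Vi82] is HA plus the scheme $A\to\Box_{\mathsf{HA}^*}A$. As Mojtahedi observed, its provability logic properly extends strong Löb logic [VL, §6.3]. That logic has been determined for $\Sigma_1$-realizations [AM19], but to my knowledge not for arbitrary ones.

### New results

Section 2 defines finite labelled trees called *diagrams*.

**Theorem A.** *Let $\varphi$ have $n$ subformulas. Put $k=2^n$ and $H=(k+2)^{n+1}$. The following are equivalent.*

1. *$\varphi\in\Lambda(\mathsf{HA})$.*
2. *No diagram over the subformulas of $\varphi$ refutes $\varphi$.*
3. *No such diagram with at most $(k(H+n))^H$ nodes refutes $\varphi$.*

*Hence $\Lambda(\mathsf{HA})$ is decidable. Its complement is in nondeterministic doubly exponential time.*

Let $\varphi\mapsto\varphi^\Box$ commute with $\bot,\top,\wedge,\vee$, and put
$$p^\Box=\boxdot p,\qquad(\psi\to\chi)^\Box=\boxdot(\psi^\Box\to\chi^\Box),\qquad(\psi\rhd\chi)^\Box=\boxdot(\psi^\Box\rhd\chi^\Box).$$

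**Theorem B.** *$\varphi\in\Lambda(\mathsf{HA}^*)$ if and only if $\varphi^\Box\in\Lambda(\mathsf{HA})$. Hence the preservativity logic and the provability logic of $\mathsf{HA}^*$ are decidable.*

**Theorem C.** *The formula $\neg\neg(p\rhd\bot)\rhd(p\rhd\bot)$ belongs to $\Lambda(\mathsf{HA})$ but is not derivable in iPH.*

The characterization in Theorem A is semantic; I do not give a finite list of axiom schemes. The proof does not use [AM18] or [Mo], so it also gives an independent proof that the provability logic of HA is decidable.

The main tools are the translations of Friedman and de Jongh, Berarducci's version of the Solovay function [Be], and Ghilardi's substitutions [Gh]. Berarducci's function was applied to HA in [AM18]. The idea of using Ghilardi's substitutions relative to arithmetical parameters comes from [Mo].

The new difficulty is that $A\rhd B$ is $\Pi_2$, whereas $\Box A$ is $\Sigma_1$. Section 3 shows how $\Pi_2$-sentences behave in prime extensions of HA. Section 4 extracts a diagram from an arithmetical counterexample, and Section 5 does the converse.

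## 2. Diagrams

Fix a finite set $\Phi$ of modal formulas closed under subformulas. The letter $\beta$ ranges over the *$\rhd$-formulas* of $\Phi$, that is, its members of the form $\psi\rhd\chi$.

A *colour* is a set of variables and $\rhd$-formulas of $\Phi$. A *type* is a subset of $\Phi$ that obeys the truth tables of $\bot,\top,\wedge,\vee$. For a set $Z$ of types, $Z\models\psi$ means that $\psi$ belongs to every member of $Z$.

Given a colour $c$ and a possibly empty set $Z$ of types, define the type $t=c\oplus Z$ by recursion:

- a variable or $\rhd$-formula $\psi$ is in $t$ iff $\psi\in c$ and $Z\models\psi$;
- $\psi\to\chi$ is in $t$ iff $Z\models\psi\to\chi$, and $\psi\notin t$ or $\chi\in t$;
- $\bot,\top,\wedge,\vee$ follow their truth tables.

This is the type of a new Kripke node with local valuation $c$, placed directly below nodes whose types form $Z$.

**Definition.** A *diagram* over $\Phi$ consists of the following data.

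- A finite tree, ordered by $\le$, with least node $\rho$. Every other node is either a *state* or a *gate*. The parent of a gate is a state. A gate has exactly one child, which is a state.
- For each node $v\neq\rho$, a nonempty set $C(v)$ of colours. For a gate, this is a singleton subset of the set belonging to its parent.
- For each state $b$, a node $\ell(b)<b$. A *view* is a pair $(o,b)$ where $b$ is a state and $o\le\ell(b)$.
- For each view $(o,b)$, a set $T(o,b)$ of types.

We require the following, where $(o,b)$ and $(o',b')$ range over views.

**(D1)** If $o\le o'$ and $b\le b'$, then $T(o',b')\subseteq T(o,b)$.

**(D2)** If $c\in C(b)$ and $Z\subseteq T(o,b)$, then $c'\oplus Z\in T(o,b)$ for some colour $c'$ with the same $\rhd$-formulas as $c$.

**(D3)** If $t\in T(o,b)$, there is a state $e\ge b$ with $\ell(e)=o$ and $t\in T(o,e)$ such that $t=c\oplus Z$ for some $c\in C(e)$ and some $Z\subseteq T(o,e)$ consisting of proper supersets of $t$.

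**(D4)** If $o\ne\rho$, $\psi\rhd\chi\in c\in C(o)$ and $T(o,b)\models\psi$, then $T(o,b)\models\chi$.

**(D5)** If $e$ is a state, $c\in C(e)$ and $\psi\rhd\chi\in\Phi\setminus c$, then $e$ has a child gate $g$ with $C(g)=\{c\}$ whose child $b$ satisfies $\ell(b)=g$, $T(g,b)\models\psi$ and $T(g,b)\not\models\chi$.

The diagram *refutes* $\varphi\in\Phi$ if $T(\rho,b)\not\models\varphi$ for some state $b$.

Informally, $o$ is a model of arithmetic and $b$ is a $\Sigma_1$-theory. The set $T(o,b)$ lists the types compatible with that theory according to HA-provability in $o$. A state has several colours because a $\Sigma_1$-theory need not decide the $\rhd$-formulas.

## 3. Arithmetical tools

### 3.1 Standard facts

Applied to arithmetical formulas, $\Box$ and $\rhd$ refer to HA. Free variables under a box are replaced by numerals. We identify formulas with their routine $\Sigma_1$ or $\Pi_2$ normal forms in HA. In particular, $A\rhd B$ is $\Pi_2$.

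Let $\mathsf{HA}_m$ consist of the first $m$ axioms of HA together with a fixed finite part that suffices for $\Sigma_1$-completeness. Write $\Box_m$ for its provability predicate, and $\mathsf{PA}_m$ for the same axioms with classical logic. Let $\mathrm{True}$ be the usual $\Sigma_1$ truth predicate.

We use the following standard facts [Tr, Fr, Vi02]. Each, read as a statement about provability, is $\Pi_2$ and provable in PA.

**(F1)** True $\Sigma_1$-sentences are provable in $\mathsf{HA}_0$, and $\mathsf{HA}\vdash S\to\Box_0S$ for $\Sigma_1$-formulas $S$. For $\Sigma_1$-sentences, $\mathsf{PA}\vdash S\leftrightarrow\mathrm{True}(\ulcorner S\urcorner)$. HA is closed under Löb's rule.

**(F2) Reflection.** Fix a formula $A$, possibly with free variables. For all $m$, $\mathsf{HA}\vdash\Box_mA\to A$. The same holds for PA and $\mathsf{PA}_m$.

**(F3) Friedman's translation.** Let $A^D$ result from $A$ by replacing $\bot$ by $D$ and every other atomic formula $\alpha$ by $\alpha\vee D$. If $\mathsf{HA}\vdash A$, then $\mathsf{HA}\vdash A^D$. For $\Sigma_1$-formulas, $\mathsf{HA}\vdash S^D\leftrightarrow S\vee D$. Combined with the negative translation, this gives:
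$$\text{if $P,Q$ are $\Pi_2$ and }\mathsf{PA}\vdash P\to Q,\text{ then }\mathsf{HA}\vdash P\to Q.$$
The hypothesis $P$ is allowed because it implies both of its translations.

**(F4) De Jongh's translation.** Fix a sentence $C$ and a number $m$, and put $\triangle A:=\Box_m(C\to A)$. Let $A\mapsto A^\circ$ fix atomic formulas and commute with $\wedge,\vee,\exists$, and put
$$(A\to B)^\circ=(A^\circ\to B^\circ)\wedge\triangle(A\to B),\qquad(\forall v\,A)^\circ=\forall v\,A^\circ\wedge\triangle\forall v\,A.$$
Then $\mathsf{HA}\vdash A^\circ\to\triangle A$, and $\mathsf{HA}\vdash S^\circ\leftrightarrow S$ for $\Sigma_1$-formulas $S$. If $\mathsf{HA}_m\vdash A$, then $\mathsf{HA}\vdash A^\circ$.

For convenience, we recall the proof of (F4). The first two claims follow by induction on formulas, using (F1). For the third, show by induction on derivations that $\Gamma\vdash_{\mathsf{HA}_m}A$ implies $\Gamma^\circ\vdash_{\mathsf{HA}}A^\circ$. In the introduction rules for $\to$ and $\forall$, the extra conjunct follows from $\Gamma^\circ\vdash\triangle\bigwedge\Gamma$. The translation of an induction axiom for $A$ uses induction for $A^\circ$, and the original axiom under $\triangle$.

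### 3.2 Points

A *model* is a classical model of the $\Pi_2$-consequences of PA. Thus (F1)–(F4) hold in every model. An *extension* is a $\Delta_0$-elementary extension. Primitive recursive notions are absolute between a model and its extensions, and the union of a chain of models is a model.

Let $N$ be a model. A *point* of $N$ is a set $x$ of sentences of $N$, possibly nonstandard, such that:

- $x$ contains every sentence that is HA-provable in $N$;
- $x$ is closed under modus ponens and omits $\bot$;
- if $A\vee B\in x$, then $A\in x$ or $B\in x$.

Points need not be definable in $N$. They are the prime filters of the Lindenbaum algebra of HA as computed in $N$, and we use the prime filter theorem freely.

A point is *complete* if it contains $A$ or $\neg A$ for every $A$. It is *classical* if it contains every sentence that is PA-provable in $N$. Classical points are complete.

Let $\Sigma(x)$ be the set of $\Sigma_1$-sentences in $x$. Sets of this form are the *$\Sigma$-theories* of $N$, and we say that $x$ *lies over* $\Sigma(x)$. By (F1), a $\Sigma$-theory contains all $\Sigma_1$-sentences true in $N$. Points, complete points and $\Sigma$-theories of an extension of $N$ restrict to objects of the same kind in $N$.

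Some classical point lies over each $\Sigma$-theory $s$. Otherwise, in $N$, PA proves $S\to S'$ for some $S\in s$ and some $\Sigma_1$-sentence $S'\notin s$, contrary to (F3).

Write $s\vdash A$ if every point containing $s$ contains $A$. Equivalently, $N\models\Box(S\to A)$ for some $S\in s$. Then
$$N\models A\rhd B\iff\text{for every $\Sigma$-theory $s$ of $N$, }\ s\vdash A\text{ implies }s\vdash B.\tag{1}$$
For the direction from right to left, suppose $S$ witnesses the failure of $A\rhd B$. Take $s=\Sigma(x)$, where $x$ contains $S$ and omits $B$.

**Lemma 3.1 (localization).** *Let $x$ be maximal among the points omitting $D$. There is a complete point $y$ over $\Sigma(x)$ such that, for every $\Pi_2$-sentence $P$,*
$$P\in x\iff P\in y\text{ and $P$ belongs to every point properly containing }x.$$

*Proof.* Put $y=\{A:A^D\in x\}$. By (F3), $y$ is a point and $\Sigma(y)=\Sigma(x)$. If $A^D\notin x$, maximality gives $(A^D\to D)\in x$, that is, $\neg A\in y$. So $y$ is complete.

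The points properly containing $x$ are exactly those containing $x\cup\{D\}$. So $P$ belongs to all of them iff $(D\to P)\in x$. If $P=\forall v\,S(v)$, then $P^D$ is equivalent to $\forall v\,(S(v)\vee D)$. Hence HA proves $P\leftrightarrow P^D\wedge(D\to P)$. ∎

**Lemma 3.2 (gluing).** *Let $y$ be a complete point of $N$, and let $x_1,\dots,x_j$ be points containing $\Sigma(y)$, where $j\ge0$. Let $\Gamma$ be a finite set of standard sentences, and let $\Gamma_0$ consist of its members that lie in every $x_i$. There is a point $x$ over $\Sigma(y)$ such that:*

1. *$x\cap\Gamma\subseteq\Gamma_0$;*
2. *a $\Pi_2$-sentence $P\in\Gamma$ is in $x$ iff $P\in y\cap\Gamma_0$;*
3. *an implication $A\to B$ in $\Gamma$ is in $x$ iff it is in $\Gamma_0$, and $A\notin x$ or $B\in x$.*

*Proof.* For $m\in N$, apply (F4) with $C=\bigwedge\Gamma_0$ and put $x^{(m)}=\{A:A^\circ\in y\}$. This set contains the $\mathsf{HA}_m$-theorems of $N$, is closed under modus ponens, omits $\bot$ and is prime. Its $\Sigma_1$-part is $\Sigma(y)$.

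For $A\in\Gamma$, we have $\triangle A\in y$ iff $A\in\Gamma_0$. Indeed, if $A\in\Gamma_0$, then $\triangle A$ is provable. Conversely, if $\triangle A\in y$, this $\Sigma_1$-sentence lies in every $x_i$. Since $C\in x_i$, reflection gives $A\in x_i$.

Conditions 1–3 for $x^{(m)}$ now follow from $A^\circ\to\triangle A$, from $P^\circ\leftrightarrow P\wedge\triangle P$, and from the completeness of $y$, respectively.

Take an ultrafilter on $N$ containing all final segments. Let $x$ consist of the sentences that belong to $x^{(m)}$ for almost all $m$ in the sense of this ultrafilter. Then $x$ inherits the properties above and contains all HA-theorems of $N$. ∎

Let $M$ extend $N$. A $\Sigma_1$-sentence $S$ of $N$ is *true in $M$* if $M\models\mathrm{True}(S)$. We say that $M$ *realizes* a $\Sigma$-theory $s$ of $N$ if $s$ is exactly the set of $\Sigma_1$-sentences of $N$ true in $M$.

**Lemma 3.3.** *Let $M$ extend $N$, and let $s$ be a $\Sigma$-theory of $N$ containing all $\Sigma_1$-sentences of $N$ true in $M$.*

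*(a) Let $y$ be a complete point over $s$, and let $Q\notin y$ be a standard $\Pi_2$-sentence. Some extension of $M$ realizes $s$, satisfies all standard $\Pi_2$-sentences in $y$, and falsifies $Q$.*

*(b) Let $y_1,\dots,y_j$ be complete points over $s$, where $j\ge1$. Some extension of $M$ realizes $s$ and satisfies all standard $\Pi_2$-sentences in $y_1\cup\dots\cup y_j$.*

*Proof.* (a) Use constants for the elements of $M$. Consider the theory consisting of:

- PA and the $\Delta_0$-diagram of $M$;
- $\mathrm{True}(S)$ for $S\in s$, and $\neg\mathrm{True}(S)$ for the other $\Sigma_1$-sentences $S$ of $N$;
- $\neg Q$ and the standard $\Pi_2$-sentences in $y$.

Suppose a finite part is inconsistent. In its portion of the diagram, existentially quantify the constants from $M\setminus N$. Inside $N$, substitute numerals for the remaining constants. The diagram portion becomes a $\Sigma_1$-sentence of $N$ true in $M$, hence a member of $s$. Using (F1), we obtain in $N$ a PA-proof of
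$$P\wedge S\wedge\neg S'\to Q,$$
where $P\in y$ is $\Pi_2$, $S\in s$, and $S'\notin s$ is $\Sigma_1$. By (F3), this implication is HA-provable in $N$. Its antecedent is in $y$, since $y$ is complete. So $Q\in y$, a contradiction. Compactness now gives the extension.

(b) Apply (a) repeatedly with $Q=\bot$, using each $y_i$ infinitely often, and take the union of the resulting chain. It realizes $s$. A $\Pi_2$-sentence true in cofinally many members of the chain is true in the union. ∎

The union in (b) need not satisfy PA. This is why we allow the wider class of models.

## 4. From arithmetical counterexamples to diagrams

We prove (3)⇒(1) of Theorem A. Suppose $\mathsf{HA}\nvdash\varphi^*$, and let $\Phi$ be the set of subformulas of $\varphi$. The *type* of a point $x$ is $\{\psi\in\Phi:\psi^*\in x\}$. Let $T_N(s)$ be the set of types of the points of $N$ containing $s$.

Call a $\Sigma$-theory $s$ *$t$-critical* if $t\in T_N(s)$ but $t\notin T_N(s')$ for every $\Sigma$-theory $s'\supsetneq s$. Call it *critical* if it is $t$-critical for some $t$.

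If $t\in T_N(s)$, then $s$ is contained in a $t$-critical $\Sigma$-theory. To see this, apply Zorn's lemma to the sets $\Sigma(x)$, where $x\supseteq s$ has type $t$. The union of a chain of these sets, together with $\{\psi^*:\psi\in t\}$, does not prove $\bigvee_{\psi\in\Phi\setminus t}\psi^*$. So the union is contained in a point of type $t$.

### 4.1 The construction

We build a tree with a model $N_v$ at each node. The models increase along branches, and $N_\rho=\mathbb N$. We maintain
$$N_v\models\beta^*\quad\text{whenever }\beta\in c\in C(v).\tag{2}$$

Suppose $o\le v$, and $s$ is a critical $\Sigma$-theory of $N_o$ containing all $\Sigma_1$-sentences of $N_o$ true in $N_v$. To *attach $(o,s)$ to $v$* is to add a child state $b$ of $v$ with the following data.

- Put $\ell(b)=o$ and $s_b=s$.
- Let $C(b)$ consist of all colours whose set of $\rhd$-formulas is $\{\beta:\beta^*\in y\}$ for some complete point $y$ of $N_o$ over $s$.
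- Let $N_b$ be an extension of $N_v$ that realizes $s$ and satisfies (2). It exists by Lemma 3.3(b).

For every view, define
$$T(o,b)=T_{N_o}(s_b\cap N_o).$$
Here $s_b\cap N_o$ is exactly the set of $\Sigma_1$-sentences of $N_o$ true in $N_b$.

To start, choose a point of $\mathbb N$ omitting $\varphi^*$, and let $t$ be its type. Choose a $t$-critical $s$ and attach $(\rho,s)$ to $\rho$. This ensures that $\varphi$ is refuted. Then perform the following two steps at every state $b$ that is created.

**Step I.** For each $o\le\ell(b)$ and $t\in T(o,b)$, choose a $t$-critical $\Sigma$-theory $s\supseteq s_b\cap N_o$ of $N_o$. Attach $(o,s)$ to $b$, unless $(o,s)=(\ell(b),s_b)$.

**Step II.** For each $c\in C(b)$ and $\psi\rhd\chi\in\Phi\setminus c$, add a child gate $g$ with $C(g)=\{c\}$. By Lemma 3.3(a), choose an extension $N_g$ of $N_b$ that satisfies (2) and falsifies $\psi^*\rhd\chi^*$.

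In $N_g$ there is a $\Sigma_1$-sentence $S$ such that $S\to\psi^*$ is provable and $S\to\chi^*$ is not. Then $S\wedge\Box\chi^*\to\chi^*$ is not provable either. Otherwise, by $S\to\Box S$, we could prove $\Box(S\to\chi^*)\to(S\to\chi^*)$ and apply Löb's rule.

Choose a point $x$ of $N_g$ that contains $S\wedge\Box\chi^*$ and omits $\chi^*$. Let $t$ be its type, choose a $t$-critical $s\supseteq\Sigma(x)$, and attach $(g,s)$ to $g$.

### 4.2 The size bound

The set $\{\chi\in\Phi:N_v\models\Box\chi^*\}$ increases along branches. By Step II, it increases strictly from a gate to its child. So a branch contains at most $n$ gates.

Suppose Step I attaches $b'$ to $b$. Either $\ell(b')<\ell(b)$, or $\ell(b')=\ell(b)$ and $s_{b'}\supsetneq s_b$. In the second case $T(\ell(b'),b')\subsetneq T(\ell(b),b)$, because $s_b$ is critical. Thus the pair
$$\bigl(\text{depth of }\ell(b),\ |T(\ell(b),b)|\bigr)$$
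decreases lexicographically along consecutive states.

The root or a gate at depth $d$ is therefore followed by at most $(d+1)k$ consecutive states. The depth $d'$ of the next gate satisfies $d'+1\le(d+1)(k+2)$. Hence each branch has at most $H$ nodes. Each node has at most $k(H+n)$ children, which gives the bound in Theorem A.

### 4.3 Verification of the conditions

**(D1).** A point of $N_{o'}$ containing $s_{b'}\cap N_{o'}$ restricts to a point of $N_o$ of the same type containing $s_b\cap N_o$.

**(D2).** Take a complete point witnessing $c\in C(b)$ and restrict it to $N_o$. Apply Lemma 3.2 to this restriction and to points witnessing the types in $Z$, with $\Gamma=\{\psi^*:\psi\in\Phi\}$. The resulting point has a type $t\in T(o,b)$. We have $t=c'\oplus Z$, where $c'$ consists of the variables in $t$ and the $\rhd$-formulas in $c$.

**(D3).** Let $s$ be the theory chosen for $o,t$ in Step I. Let $e$ be the attached state, or $b$ itself if nothing was attached. Then $\ell(e)=o$ and $t\in T(o,e)=T_{N_o}(s)$.

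Choose a point $x\supseteq s$ of type $t$ that is maximal among points omitting $\bigvee_{\psi\in\Phi\setminus t}\psi^*$. Criticality gives $\Sigma(x)=s$. Let $y$ be given by Lemma 3.1. Let $c$ consist of the variables in $t$ and the $\beta$ with $\beta^*\in y$, so that $c\in C(e)$. Let $Z$ be the set of types of points properly containing $x$. These are proper supersets of $t$ in $T(o,e)$, and $t=c\oplus Z$.

**(D4)** follows from (1) and (2). **(D5)** is ensured by Step II. ∎

We record one more property of this diagram for Section 6. If $S$ is $\Sigma_1$ and $S\to A$ is provable, then so is $S\to\Box A$. Hence
$$\text{if }\Box\chi\in\Phi\text{ and }T(o,b)\models\chi,\text{ then }T(o,b)\models\Box\chi.\tag{3}$$

## 5. From diagrams to arithmetical counterexamples

Fix a diagram over $\Phi$. For use in Section 6, we also fix an *envelope*. This is a family of sets of types $T^+(o,b)\supseteq T(o,b)$ such that:

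- $T^+$ satisfies (D1) and (D2);
- if $\chi$ is either argument of a $\rhd$-formula in $\Phi$, then $T^+(o,b)\models\chi$ iff $T(o,b)\models\chi$.

For Theorem A, take $T^+=T$.

### 5.1 Berarducci's function

A *label* is a pair $(e,c)$ where $e$ is a state and $c\in C(e)$. Let $W$ consist of the empty sequence $\varepsilon$ and the finite sequences of labels formed as follows. The first state is a child of $\rho$. A label $(e,c)$ may be followed by $(e',c')$ in three cases:

- $e'=e$;
- $e'$ is a child of $e$;
- $e'$ is the child of a gate $g$ with parent $e$ and $C(g)=\{c\}$. In this case the step *passes through* $g$.

Write $\sqsubseteq$ for the initial segment order. Let $\mathrm{st}(w)$ be the last state of $w$, with $\mathrm{st}(\varepsilon)=\rho$. If $(e,c)$ is a label and $\mathrm{st}(w)\le e$, then $w$ has an extension ending in $(e,c)$, since one can change colour before passing through a gate.

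For $w\sqsubset z$, consider the step of $z$ immediately after $w$. If it passes through a gate, let $\mathrm{ob}(w,z)$ be that gate. Otherwise put $\mathrm{ob}(w,z)=\mathrm{st}(w)$. This value does not change when $z$ is extended. Define
$$wRz\iff w\sqsubset z\ \text{ and }\ \mathrm{ob}(w,z)\le\ell(\mathrm{st}(z)).$$
Then $wRz$ implies $\mathrm{st}(w)<\mathrm{st}(z)$. Also $w'\sqsubseteq wRz$ implies $w'Rz$, since $\mathrm{ob}(w',z)\le\mathrm{st}(w)\le\mathrm{ob}(w,z)$ when $w'\sqsubset w$.

By the recursion theorem we define primitive recursive functions $h:\mathbb N\to W$ and $\mathrm{rk}:\mathbb N\to\mathbb N$. Let "$L=z$" say that $h$ is eventually constant with value $z$. Enumerate triples $(m,z,\pi)$ so that each occurs infinitely often and the $i$-th has $m\le i$.

Put $h(0)=\varepsilon$ and $\mathrm{rk}(0)=0$. At stage $i$, consider the $i$-th triple. Suppose that $z\in W$, that $\pi$ is a $\mathsf{PA}_m$-proof of $\neg(L=z)$, and that one of the following holds:

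- (M1) $h(i)Rz$;
- (M2) $h(i)\sqsubseteq z$, $\ m<\mathrm{rk}(i)$, and $h(m)Rz$.

Then make a *move*: put $h(i+1)=z$ and $\mathrm{rk}(i+1)=m$. Otherwise leave both values unchanged. HA proves that $h$ is $\sqsubseteq$-monotone.

**Lemma 5.1.** *PA proves that $h$ has a limit $L$, and that if $L=w$ then:*

*(a) if $wRz$, then $\mathsf{PA}+(L=z)$ is consistent;*

*(b) if $w\neq\varepsilon$, then $\mathsf{PA}\vdash wRL$;*

*(c) for every $m$,*
$$\mathsf{PA}\vdash\forall z\,\bigl(\varepsilon\ne L\sqsubseteq z\wedge wRz\to\mathrm{Con}(\mathsf{PA}_m+(L=z))\bigr).$$

*In the standard model, $L=\varepsilon$.*

*Proof.* Argue in PA. The node $\mathrm{st}(h(i))$ eventually stabilizes. After that, every move is of kind (M2) and lowers $\mathrm{rk}$. So there are finitely many moves.

For (a), a refutation of $L=z$ would cause a move of kind (M1) after the limit was reached.

For each $m$, PA proves that if $L\neq\varepsilon$, the final value of $\mathrm{rk}$ exceeds $m$. Otherwise the last move would provide a $\mathsf{PA}_m$-refutation of the true statement $L=z$, contrary to reflection.

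For (b), choose $m$ with $h(m)=w$ and reason inside PA. The last move occurs at some stage $i$, with rank $m'$, where $m<m'\le i$. Either $h(i)RL$ or $h(m')RL$. Since $w\sqsubseteq h(m')\sqsubseteq h(i)$, we get $wRL$.

For (c), we may increase $m$ so that $h(m)=w$. Reason inside PA. The final rank exceeds $m$, so a $\mathsf{PA}_m$-refutation of $L=z$ would cause a move of kind (M2) after the last move.

Finally, a last move in $\mathbb N$ would contradict the soundness of PA. ∎

For a state $b$, a node $v$ and a set $U$ of labels, define
$$S_b:=\exists i\ \mathrm{st}(h(i))\ge b,\qquad S_{>v}:=\bigvee_{b>v}S_b,\qquad[U]:=\forall i\,\exists j\ge i\ (h(j)\text{ ends in a label in }U).$$
We need the following $\Pi_2$-sentences:
$$\begin{aligned}
P_\beta&:=[\{(e,c):\beta\in c\}],\\
Q_{b,p}&:=[\{(e,c):e\ne b\text{ or }p\in c\}],\\
G_{o,b}&:=S_b\wedge[\{(e,c):o\le\ell(e)\}]\qquad\text{for views }(o,b).
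\end{aligned}$$
Call the sentences $G_{o,b}$ *guards*.

A complete point $y$ *has label* $(e,c)$ if it contains "$h(i)$ ends in $(e,c)$ for all large $i$". In that case
$$[U]\in y\iff(e,c)\in U,\qquad S_b\in y\iff b\le e.\tag{4}$$
Every complete point containing some $S_b$ has a label. Indeed, by the negative translation, HA proves the double negation of the $\Sigma_2$-sentence "$h$ is eventually constant".

### 5.2 Interpreting the variables

An *assignment* $q$ sends the variables of $\Phi$ to sentences. Write $q\leftrightarrow q'$ for $\bigwedge_p(q(p)\leftrightarrow q'(p))$. Obtain $\psi[q]$ from $\psi$ by replacing each outermost $\rhd$-formula $\beta$ by $P_\beta$ and each remaining variable $p$ by $q(p)$. The *$q$-type* of a point $x$ is $\{\psi\in\Phi:\psi[q]\in x\}$.

Let $\mathrm{Good}(q)$ be the conjunction, over all views $(o,b)$ and all types $t\notin T^+(o,b)$, of
$$G_{o,b}\wedge\bigwedge_{\psi\in t}\psi[q]\ \to\bigvee_{\psi\in\Phi\setminus t}\psi[q].\tag{5}$$
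Call a point *correct* if its $q$-type is in $T^+(o,b)$ whenever it contains $G_{o,b}$. A point contains $\mathrm{Good}(q)$ iff every point containing it is correct.

For a set $a$ of variables, define Ghilardi's substitution by
$$(\theta_aq)(p)=\begin{cases}\mathrm{Good}(q)\to q(p)&\text{if }p\in a,\\ \mathrm{Good}(q)\wedge q(p)&\text{if }p\notin a.\end{cases}$$

**Lemma 5.2.** *Every assignment $q$ can be transformed by finitely many steps $\theta_a$ into an assignment $q'$ such that HA proves $\mathrm{Good}(q')$ and $\mathrm{Good}(q)\to(q'\leftrightarrow q)$.*

*Proof.* HA proves $\mathrm{Good}(q)\to(\theta_aq\leftrightarrow q)\wedge\mathrm{Good}(\theta_aq)$. This gives the second assertion for any sequence of steps.

Work with points of $\mathbb N$. Call a point *good* if it contains $\mathrm{Good}$ of the current assignment, and *bad* otherwise. At each step, good points remain good and keep their types.

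A *round* consists of applying every $\theta_a$ once. Call the guards and the $P_\beta$ *parameters*. Let $\mu(x)$ consist of the current types of the good points containing $x$, together with the parameters not in $x$. This set increases with time and decreases as $x$ increases.

We claim that after $j$ rounds every bad point has $|\mu(x)|\ge j$. Since $|\mu(x)|$ is uniformly bounded, there are eventually no bad points, and the lemma follows.

Assume the claim for $j$. Suppose $x$ is bad after $j+1$ rounds and then has $|\mu(x)|\le j$. By the two monotonicity properties, throughout round $j+1$ all bad points containing $x$ have one and the same value of $\mu$. Let $Z$ be the set of types in this value.

Let $x'\supseteq x$ be a maximal bad point at the start of the round. Then $Z$ is the set of types of the points properly containing $x'$. The point $x'$ is not correct, so it contains a guard. Apply Lemma 3.1 to $x'$, and let $(e,c)$ be the label of the resulting complete point $y$.

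Every guard $G_{o',b}\in x'$ lies in $y$, so $b\le e$ and $o'\le\ell(e)$ by (4). Let $o$ be the greatest of these nodes $o'$. Since $S_e\in\Sigma(y)\subseteq x'$, we have $G_{o,e}\in x'$. Thus $Z\subseteq T^+(o,e)$. By (D2), there is a colour $c'$ with the same $\rhd$-formulas as $c$ such that
$$t:=c'\oplus Z\in T^+(o,e).$$
By Lemma 3.1, $P_\beta\in x'$ iff $\beta\in t$. By (D1), $t\in T^+(o',b)$ whenever $G_{o',b}\in x'$.

Let $a$ be the set of variables in $c'$, and consider the step of the round that applies $\theta_a$. Let $X$ be the set of points containing $x$ that are bad just before this step. Every point of $X$ has the same parameters as $x'$, and the good points above it have exactly the types in $Z$. So it contains the new value of $p$ iff $p\in a$ and $Z\models p$, that is, iff $p\in t$.

By induction on formulas, every point of $X$ has new type $t$. For an implication, the good points above contribute the condition $Z\models\psi\to\chi$, and the points of $X$ above contribute the condition that $\psi\notin t$ or $\chi\in t$.

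After this step, therefore, every point containing $x$ is correct. So $x$ is good, a contradiction. ∎

For $v$ a state or the root, let $\mathrm{next}(v)$ be the set of minimal states strictly above $v$. Put $Q_{\rho,p}=\top$. Working from the leaves to the root, define
$$q_v(p):=Q_{v,p}\wedge\bigwedge_{b\in\mathrm{next}(v)}(S_b\to q_b'(p)),$$
and obtain $q'_v$ from $q_v$ by Lemma 5.2. The final assignment is $r:=q'_\rho$.

Let $b\in\mathrm{next}(v)$. In HA, $S_b$ implies $Q_{v,p}$ and excludes $S_{b'}$ for the other $b'\in\mathrm{next}(v)$. So it implies $q_v\leftrightarrow q'_b$, hence $\mathrm{Good}(q_v)$, hence $q'_v\leftrightarrow q'_b$. Following paths from the root, we find that HA proves
$$S_b\to(r\leftrightarrow q'_b),\qquad S_{>v}\to(r\leftrightarrow q_v)\wedge\mathrm{Good}(q_v),\tag{6}$$
and therefore also
$$S_b\wedge\mathrm{Good}(q_b)\to(r\leftrightarrow q_b).\tag{7}$$

### 5.3 The types above a $\Sigma$-theory

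Let $N\models\mathsf{PA}$, and let $w$ be the limit of $h$ in $N$. For a view $(o,b)$, an *$(o,b)$-point* is a classical point of $N$ containing
$$wRL\ \wedge\ \mathrm{ob}(w,L)=o\ \wedge\ \mathrm{st}(L)=b.$$

**Lemma 5.3.** *Let $y$ be an $(o,b)$-point. The set of $r$-types of points containing $\Sigma(y)$ includes $T(o,b)$ and is included in $T^+(o,b)$.*

*Proof. Upper bound.* The sentence
$$S:=\exists i\,\bigl(w\sqsubset h(i)\wedge\mathrm{ob}(w,h(i))=o\wedge\mathrm{st}(h(i))=b\bigr)$$
belongs to $\Sigma(y)$. In $N$, PA proves $S\to G_{o,b}$. For $w\ne\varepsilon$ this follows from Lemma 5.1(b). For $w=\varepsilon$ it is immediate, since then $o=\rho$. By (F3), HA proves the same implication in $N$. So every point containing $\Sigma(y)$ contains $G_{o,b}$. It also contains $\mathrm{Good}(r)$, so its $r$-type is in $T^+(o,b)$.

*Lower bound.* We prove the following by downward induction on $t$, for all $o,b,y$ simultaneously:

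> if $t\in T(o,b)$, then some point containing $\Sigma(y)$ and $\mathrm{Good}(q_b)$ has $r$-type $t$.

Take $e,c,Z$ from (D3). We first find an $(o,e)$-point $y'$ with label $(e,c)$ that contains $\Sigma(y)$. Let $E$ say that $wRL$, that $\mathrm{ob}(w,L)=o$, and that $L$ ends in $(e,c)$.

If there is no such $y'$, then in $N$ we have $\mathsf{PA}_m\vdash S\to\neg E$ for some $S\in\Sigma(y)$ and $m\in N$. By $\Sigma_1$-completeness, $y$ contains "$\mathsf{PA}_m\vdash\neg E$". Reason in $y$. Extend $L$ to a sequence $z$ ending in $(e,c)$. Then $\mathrm{ob}(w,z)=o=\ell(e)$, so $wRz$. Since $\mathsf{PA}_m$ proves $(L=z)\to E$, it refutes $L=z$. This contradicts Lemma 5.1(c). Hence $y'$ exists.

For each $u\in Z$, the induction hypothesis gives a point $x_u$ of $r$-type $u$ containing $\Sigma(y')$ and $\mathrm{Good}(q_e)$. By (7), its $q_e$-type is also $u$.

Apply Lemma 3.2 to $y'$ and the points $x_u$. Let $\Gamma$ contain all $\psi[q_e]$, the conjuncts defining each $q_e(p)$, the guards, and the implications (5) for $q_e$. Call the resulting point $x$.

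Since $\Sigma(x)=\Sigma(y')$, the point $x$ contains $S_e$ and omits $S_{b'}$ for all $b'\in\mathrm{next}(e)$. Lemma 3.2 and (4) give
$$q_e(p)\in x\iff p\in c\text{ and }Z\models p,\qquad P_\beta\in x\iff\beta\in c\text{ and }Z\models\beta.$$
By Lemma 3.2(3), the $q_e$-type of $x$ is therefore $c\oplus Z=t$.

If $G_{o',b'}\in x$, then $G_{o',b'}\in y'$. So $b'\le e$ and $o'\le\ell(e)=o$, whence $t\in T(o,e)\subseteq T^+(o',b')$. Thus $x$ is correct for $q_e$. Since every $x_u$ contains $\mathrm{Good}(q_e)$, Lemma 3.2(3) shows that $x$ does too. By (7), $x$ has $r$-type $t$.

If $e=b$, we are done. If $e>b$, then $x$ contains $S_{>b}$, and so contains $\mathrm{Good}(q_b)$ by (6). ∎

### 5.4 The truth lemma

Let $*$ be an HA-realization with $p^*=r(p)$ for the variables of $\Phi$.

**Lemma 5.4.** *For every $\psi\in\Phi$, $\ \mathsf{HA}+S_{>\rho}\vdash\psi^*\leftrightarrow\psi[r]$.*

*Proof.* We first show, for $\beta=\psi\rhd\chi$, that
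$$\mathsf{PA}+S_{>\rho}\vdash P_\beta\leftrightarrow(\psi[r]\rhd\chi[r]).\tag{8}$$
Let $N\models\mathsf{PA}+S_{>\rho}$, and let its limit $w$ end in $(e,c)$. Then $N\models P_\beta$ iff $\beta\in c$. If $y$ is an $(o,b)$-point, Lemma 5.3 and the definition of an envelope give
$$\Sigma(y)\vdash\psi[r]\iff T(o,b)\models\psi,$$
and likewise for $\chi$.

Suppose $\beta\in c$. Let $s$ be a $\Sigma$-theory, and let $y$ be a classical point over $s$. By Lemma 5.1(b), $y$ is an $(o,b)$-point for some view. Here $o$ is either $e$ or a gate with colour $c$, so $c\in C(o)$. By (D4), $s\vdash\psi[r]$ implies $s\vdash\chi[r]$. Thus $N\models\psi[r]\rhd\chi[r]$ by (1).

Suppose $\beta\notin c$. Take $g,b$ from (D5), and let $z$ extend $w$ by one label with state $b$. Then $\mathrm{ob}(w,z)=g=\ell(b)$, so $wRz$. By Lemma 5.1(a), some classical point $y$ contains $L=z$. This is a $(g,b)$-point, so $\Sigma(y)\vdash\psi[r]$ and $\Sigma(y)\nvdash\chi[r]$. By (1), $N\not\models\psi[r]\rhd\chi[r]$. This proves (8).

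Now use induction on formulas. Only the case $\beta=\psi\rhd\chi$ needs an argument. Since $S_{>\rho}\to\Box S_{>\rho}$, the induction hypothesis and (8) give $\mathsf{PA}+S_{>\rho}\vdash P_\beta\leftrightarrow\beta^*$. Both sides are $\Pi_2$, so (F3) transfers this to $\mathsf{HA}+S_{>\rho}$. ∎

**Proof of Theorem A.** Section 4 proves (3)⇒(1), and (2)⇒(3) is trivial.

For (1)⇒(2), suppose $\varphi\notin t\in T(\rho,b)$. Choose $z\in W$ with $\mathrm{st}(z)=b$, so that $\varepsilon Rz$. By Lemma 5.1(a), $\mathbb N$ has a $(\rho,b)$-point. By Lemma 5.3, some point of $\mathbb N$ contains $S_b$ and omits $\varphi[r]$. Lemma 5.4 gives
$$\mathsf{HA}+S_{>\rho}\nvdash\varphi^*.\tag{9}$$

Finally, the bound in condition (3) of the theorem is $2^{2^{O(n^2)}}$. A structure of this size can be guessed, and (D1)–(D5) checked, in time $2^{2^{O(n^2)}}$. ∎

## 6. The self-completion of HA

The arithmetical box translation fixes atomic formulas, commutes with $\wedge,\vee,\exists$, and satisfies
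$$(A\to B)^\Box=\boxdot(A^\Box\to B^\Box),\qquad(\forall v\,A)^\Box=\boxdot\forall v\,A^\Box.$$
We use the following facts, all verifiable in HA ([Vi82]; see also [VZ, §2.2]).

- $\mathsf{HA}^*\vdash A$ iff $\mathsf{HA}\vdash A^\Box$, and $\mathsf{HA}^*$ extends HA.
- $\mathsf{HA}\vdash A^\Box\to\Box A^\Box$.
- $\mathsf{HA}\vdash S^\Box\leftrightarrow S$ for $\Sigma_1$-formulas $S$.

It follows that $P^\Box$ is equivalent to $\boxdot P$ for $\Pi_2$-sentences $P$. Also $A\rhd_{\mathsf{HA}^*}B$ is equivalent to $A^\Box\rhd B^\Box$.

Let $\dagger$ be an $\mathsf{HA}^*$-realization, $*$ an HA-realization and $S$ a $\Sigma_1$-sentence. By induction on $\varphi$, using $S\to\Box S$, we obtain:
$$\text{if }\mathsf{HA}+S\vdash(p^\dagger)^\Box\leftrightarrow\boxdot p^*\text{ for all $p$ in $\varphi$, then }\mathsf{HA}+S\vdash(\varphi^\dagger)^\Box\leftrightarrow(\varphi^\Box)^*.\tag{10}$$

**Proof of Theorem B.** Suppose $\varphi^\Box\in\Lambda(\mathsf{HA})$. Given $\dagger$, apply (10) with $p^*=(p^\dagger)^\Box$ and $S=\top$. This gives $\mathsf{HA}^*\vdash\varphi^\dagger$.

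Conversely, suppose $\varphi^\Box\notin\Lambda(\mathsf{HA})$. We must find a counterexample in which each $\boxdot p^*$ is a box translation. Let $\Phi$ be the set of subformulas of $\varphi^\Box$, and put
$$\Psi=\{\psi^\Box:\psi\text{ is a subformula of }\varphi\}\subseteq\Phi.$$
Take the diagram refuting $\varphi^\Box$ constructed in Section 4. Let $T^+(o,b)$ consist of all types that agree on $\Psi$ with some member of $T(o,b)$.

*This is an envelope.* Condition (D1) is inherited. By induction on formulas, $(c\oplus Z)\cap\Psi$ depends only on $c$ and on $\{\psi\in\Psi:Z\models\psi\}$. So (D2) is inherited too. Finally, an argument $\chi$ of a $\rhd$-formula in $\Phi$ is $\top$, or lies in $\Psi$, or satisfies $\boxdot\chi\in\Psi$. In the last case, $T(o,b)\models\chi$ implies $T(o,b)\models\boxdot\chi$ by (3), and hence $T^+(o,b)\models\chi$.

Carry out Section 5 with this envelope. Then $\mathrm{Good}(q)$ is equivalent to a conjunction of implications
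$$G_{o,b}\wedge\bigwedge_{\psi\in u}\psi[q]\to\bigvee_{\psi\in\Psi\setminus u}\psi[q]\qquad\text{with }u\subseteq\Psi.\tag{11}$$
By Lemma 5.1(b) and (F3), used both inside and outside the box,
$$\mathsf{HA}\vdash S_b\to\Box(G_{o,b}\wedge S_{>b}).\tag{12}$$
Indeed, if $\mathrm{st}(w)\ge b$ and $wRL$, then $o<b\le\ell(\mathrm{st}(L))<\mathrm{st}(L)$.

Let $F$ be the class of sentences HA-equivalent to some $A^\Box$. It contains all $\Sigma_1$-sentences and all $\boxdot P$ with $P\in\Pi_2$. By (12), it contains the guards. It is closed under $\wedge$, $\vee$ and $(A,B)\mapsto\boxdot(A\to B)$.

For a state $b$, put $F_b=\{A:S_b\wedge A\in F\}$. This class contains $F$, has the same closure properties, and is closed under equivalence in $\mathsf{HA}+S_b$.

**Claim.** *$\boxdot r(p)\in F_b$ for every state $b$ and every variable $p$ of $\Phi$.*

We use induction from the leaves toward the root. By (6), it suffices to show that $\boxdot q(p)\in F_b$ for all $p$ and every assignment $q$ in the sequence leading from $q_b$ to $q'_b$.

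For the first assignment, (6) shows that $\boxdot q_b(p)$ is equivalent to
$$\boxdot Q_{b,p}\wedge\bigwedge_{e\in\mathrm{next}(b)}\boxdot\bigl(S_e\to S_e\wedge\boxdot r(p)\bigr).$$
This is in $F$ by the induction hypothesis.

Suppose the assertion holds for some $q$ in the sequence. By (6), $S_{>b}$ implies both $q\leftrightarrow r$ and $\mathrm{Good}(q)$. By (12),
$$\mathsf{HA}+S_b\vdash\Box(q\leftrightarrow r)\wedge\Box\mathrm{Good}(q).$$
Together with Lemma 5.4, this gives $\mathsf{HA}+S_b\vdash P_{\Box\chi}\leftrightarrow\Box(\chi[q])$ whenever $\Box\chi\in\Phi$. So $(\boxdot\chi)[q]$ is equivalent to $\boxdot(\chi[q])$ in this theory. By induction on formulas, $\psi[q]\in F_b$ for all $\psi\in\Psi$.

In $\mathsf{HA}+S_b$, the sentence $\mathrm{Good}(q)$ is equivalent to $\boxdot\mathrm{Good}(q)$. So it lies in $F_b$, by (11). In the same theory, $\boxdot(\theta_aq)(p)$ is equivalent to one of
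$$\boxdot\bigl(\mathrm{Good}(q)\to\boxdot q(p)\bigr),\qquad\mathrm{Good}(q)\wedge\boxdot q(p).$$
Both lie in $F_b$. This proves the claim.

Taking the disjunction over all states gives $S_{>\rho}\wedge\boxdot r(p)\in F$. Choose $p^\dagger$ so that $(p^\dagger)^\Box$ is equivalent to this sentence. Apply (10) with $S=S_{>\rho}$, and (9) to $\varphi^\Box$. We get $\mathsf{HA}\nvdash(\varphi^\dagger)^\Box$, that is, $\mathsf{HA}^*\nvdash\varphi^\dagger$. ∎

## 7. Iemhoff's conjecture

The system iPH [Ie] extends intuitionistic propositional logic by the rule "from $\psi\to\chi$ infer $\psi\rhd\chi$" and the following schemes.

- (P1) $(\varphi\rhd\psi)\wedge(\psi\rhd\chi)\to\varphi\rhd\chi$
- (P2) $(\varphi\rhd\psi)\wedge(\varphi\rhd\chi)\to\varphi\rhd(\psi\wedge\chi)$
- (Dp) $\varphi\rhd\psi\to(\varphi\vee\chi)\rhd(\psi\vee\chi)$
- (4p) $\varphi\rhd\Box\varphi$
- (Lp) $(\Box\varphi\to\varphi)\rhd\varphi$
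- (Mp) $\varphi\rhd\psi\to(\Box\chi\to\varphi)\rhd(\Box\chi\to\psi)$
- (Vp) $(\gamma\to\psi_{n+1}\vee\psi_{n+2})\rhd\bigvee_{i=1}^{n+2}(\gamma)(\psi_i)$, where $\gamma=\bigwedge_{i=1}^n(\psi_i\to\chi_i)$

The operation $(\gamma)(\cdot)$ fixes $\bot$ and boxed formulas, commutes with $\wedge$, and sends any other $\psi$ to $\gamma\to\psi$. The argument below also works if it commutes with $\vee$.

**Proof of Theorem C.** Let $P$ be $\Pi_2$ and let $S$ be $\Sigma_1$. If $\mathsf{HA}\vdash S\to\neg\neg P$, then $\mathsf{HA}\vdash S\to P$ by (F3). This argument shows in PA that $\neg\neg P\rhd P$. Since that sentence is $\Pi_2$, HA proves it. Taking $P=p^*\rhd\bot$ gives the first assertion.

For underivability we build a Kripke model. Given a poset $X$, form $X'$ in two stages. First repeat the following $\omega$ times: for every finite subset $Y$, possibly empty, add a new node whose strict upper set is the upward closure of $Y$. Then add a least node.

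Put $X_1=\varnothing'$, $X_2=X_1'$ and $X_3=X_2'$, with least nodes $m_1,m_2,m_3$. Add to $X_3$ one incomparable node $w$. Let $p$ hold exactly on $X_1$, and define modal successors by
$$R[x]=\begin{cases}\varnothing&x\in X_2,\\ \{m_2\}&x\in X_3\setminus(X_2\cup\{m_3\}),\\ \{m_1,m_2\}&x=m_3,\\ \{m_2,m_3\}&x=w.\end{cases}$$
A node $x$ forces $\psi\rhd\chi$ if every member of $R[x]$ that forces $\psi$ also forces $\chi$. Forcing is persistent, because $R[x]$ decreases as $x$ increases. The nodes of $X_2$ force all boxed formulas. The nodes of $X_3\setminus X_2$ force $\Box\psi$ exactly when $m_2$ forces $\psi$.

The rule and (P1), (P2), (Dp) are immediate. Each modal successor $z$ is one of the $m_i$. The members of $R[z]$ lie above $z$ and force all boxed formulas. This gives (4p) and (Lp).

For (Mp), suppose $x$ forces $\varphi\rhd\psi$, that $z\in R[x]$ forces $\Box\chi\to\varphi$, and that $u\ge z$ forces $\Box\chi$. If $z$ forces $\Box\chi$, it forces $\psi$, and so does $u$. Otherwise $z=m_3$, $x=w$ and $u\in X_2$. Then $m_2\in R[w]$ forces $\varphi$, hence $\psi$. Again $u$ forces $\psi$.

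For (Vp), suppose $m_j$ forces $\gamma\to\psi_{n+1}\vee\psi_{n+2}$ but none of the $(\gamma)(\psi_i)$. Since $\psi$ implies $(\gamma)(\psi)$, the node $m_j$ does not force $\gamma$. For each subformula $\psi$ of the $\psi_i$ such that $m_j$ does not force $\gamma\to\psi$, choose a node strictly above $m_j$ that forces $\gamma$ but not $\psi$.

Let $x$ be a node added for this finite set in the construction of $X_j$. It forces the same boxed formulas as $m_j$. By induction on these subformulas, if $x$ forces $\psi$, then $m_j$ forces $(\gamma)(\psi)$. So $x$ forces none of the $\psi_i$. Every node strictly above $x$ forces $\gamma$, so $x$ forces $\gamma$ too. Since $x>m_j$, it forces $\psi_{n+1}\vee\psi_{n+2}$, a contradiction.

Thus the model validates iPH. The formula $p\rhd\bot$ fails at $m_3$ and holds at every node strictly above $m_3$. So $m_3$ forces $\neg\neg(p\rhd\bot)$, and $w$ does not force $\neg\neg(p\rhd\bot)\rhd(p\rhd\bot)$. ∎

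## References

- [AM18] M. Ardeshir and M. Mojtahedi, The $\Sigma_1$-provability logic of HA, *Ann. Pure Appl. Logic* 169 (2018). arXiv:1409.5699.
- [AM19] M. Ardeshir and M. Mojtahedi, The $\Sigma_1$-provability logic of $\mathsf{HA}^*$, *J. Symbolic Logic* 84 (2019), 1118–1135.
- [Be] A. Berarducci, The interpretability logic of Peano arithmetic, *J. Symbolic Logic* 55 (1990), 1059–1089.
- [Fr] H. Friedman, Classically and intuitionistically provably recursive functions, in *Higher Set Theory*, Lecture Notes in Math. 669, Springer, 1978.
- [Gh] S. Ghilardi, Unification in intuitionistic logic, *J. Symbolic Logic* 64 (1999), 859–880.
- [Ie] R. Iemhoff, Preservativity logic: an analogue of interpretability logic for constructive theories, *Math. Logic Quarterly* 49 (2003), 230–249. See also *Provability Logic and Admissible Rules*, PhD thesis, Amsterdam, 2001.
- [LV] T. Litak and A. Visser, Lewis meets Brouwer: constructive strict implication, *Indag. Math.* 29 (2018). arXiv:1708.02143.
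- [Mo] M. Mojtahedi, On the provability logic of HA. arXiv:2206.00445.
- [Sh] V. Yu. Shavrukov, The logic of relative interpretability over Peano arithmetic, preprint, Steklov Institute, Moscow, 1988.
- [Tr] A. S. Troelstra (ed.), *Metamathematical Investigation of Intuitionistic Arithmetic and Analysis*, Lecture Notes in Math. 344, Springer, 1973.
- [Vi82] A. Visser, On the completeness principle: a study of provability in Heyting's arithmetic and extensions, *Ann. Math. Logic* 22 (1982), 263–295.
- [Vi02] A. Visser, Substitutions of $\Sigma^0_1$-sentences: explorations between intuitionistic propositional logic and intuitionistic arithmetic, *Ann. Pure Appl. Logic* 114 (2002), 227–271.
- [VL] A. Visser and T. Litak, Lewis and Brouwer meet Strong Löb. arXiv:2404.11969.
- [VZ] A. Visser and J. Zoethout, Provability logic and the completeness principle, *Ann. Pure Appl. Logic* 170 (2019). arXiv:1804.09451.
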